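\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\tp}{\otimes}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title[Characters of the reflection equation algebra]
{Characters of the $\U_q\bigl(gl(n)\bigr)$-reflection equation algebra by induction on $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mudrov's classification of numerical solutions to the
reflection equation for the vector representation of $\U_q\bigl(gl(n)\bigr)$.
One block matrix product shows how a solution is obtained from a smaller one by
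adding a row and a column. The full list, degenerate solutions included,
follows by induction.
\end{abstract}
\maketitle

\section{Introduction}
Let $V=\C^n$ and let $S\in\End(V\tp V)$ be the braid matrix of the quantum
group $\U_q\bigl(gl(n)\bigr)$. The numerical reflection equation (RE) for
$A\in\End(V)$ is
\begin{equation}\label{re}
SA_2SA_2=A_2SA_2S,\qquad A_2=1\tp A.
\end{equation}
We call its solutions RE matrices. They are the characters of the RE algebra,
which is defined by the same relations with non-commuting entries, \cite{KSkl}.
The equation comes from integrable systems with a boundary, \cite{Ch,Skl}, and
its numerical solutions serve to quantize conjugacy classes, \cite{DM}.

Non-degenerate RE matrices of size $n\leq4$ were found in \cite{KSS}, and their
analogues for all $n$ appear in \cite{NDS}. The complete classification is due
to Mudrov, \cite{M}. His proof expands (\ref{re}) into five groups of quadratic
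equations on the entries of $A$ and solves them in seven further lemmas,
according to the relative positions of up to four indices. His list is used in
the study of the RE with spectral parameter, \cite{RV}, and in the
representation theory of the RE algebra, \cite{DCM}. It was extended to
supergroups in \cite{AMS}. Recently, the graded twisted RE was solved in
\cite{AM} by reduction to principal submatrices of size at most four.

In this note we prove Mudrov's theorem without the system of equations on the
entries. We split off the first row and column of $A$ and keep the remaining
corner $B$ as a single operator. Then (\ref{re}) amounts to the RE for $B$, the
vanishing of some rows and columns of $B$, and one quadratic identity for $B$,
with a border that involves a single index (Lemma \ref{border}). The induction
has two cases, one for each family of solutions. Since the lemma is an
equivalence, the listed matrices need not be substituted into (\ref{re}).

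Two ingredients are standard: the RE is stable under transposition
(cf.\ \cite{RV}), and it passes to a corner of the matrix (cf.\ the restriction
principle of \cite{AM} for the twisted equation). Our contribution is the exact
rule for the reverse passage, from $B$ to $A$, which we have not met in the
literature. The proof uses only linear algebra and relies on none of the papers
cited.

\section{Result}
Fix $q\in\C$, $q\neq0,\pm1$, and put $\om=q-q^{-1}$. Intervals such as $[a,b]$
and $(a,b)$ consist of integers. Let $e_i$, $i\in I=[1,n]$, be the standard
basis of $V$, let $e_{ij}$ be the matrix units, $e_{ij}e_k=\delta_{jk}e_i$, and
let $P$ be the flip of $V\tp V$. The braid matrix, \cite{FRT}, can be written as
\begin{equation}\label{S}
S=P+D,\qquad D(e_i\tp e_k)=d_{ik}\,e_i\tp e_k,\qquad
d_{ik}=\begin{cases}\om,&i<k,\\ q-1,&i=k,\\ 0,&i>k.\end{cases}
\end{equation}
It acts by $q$ on $e_i\tp e_i$ and by
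$\left(\begin{smallmatrix}\om&1\\1&0\end{smallmatrix}\right)$ on the span of
$e_i\tp e_k$ and $e_k\tp e_i$, $i<k$. Hence $S^t=S$ and $S^2=\om S+1$.

\begin{definition}[\cite{M}]
A pair $(Y,\si)$ is {\em admissible} if $Y\subset I$ and $\si\colon Y\to I$ is
a strictly decreasing map with no fixed point. For such a pair put
$$
b_-=\max_{j\in Y}\min\{j,\si(j)\},\qquad b_+=\min_{j\in Y}\max\{j,\si(j)\},
$$
with $b_-=0$ and $b_+=n+1$ for empty $Y$.
\end{definition}

\begin{thm}[Classification, \cite{M}]\label{main}
A matrix $A$ solves (\ref{re}) if and only if
$$
A=\sum_{i\in I}x_i\,e_{ii}+\sum_{j\in Y}y_j\,e_{\si(j)j},
$$
where $(Y,\si)$ is admissible, all $y_j$ are non-zero, and one of the following
holds.
\begin{itemize}
\item {\em Type 1.} For positive integers $b_-<b_+$ with $b_-+b_+\leq n+1$ and
non-zero $\la,\mu\in\C$,
\begin{gather*}
Y=[1,b_-]\cup[b_+,b_++b_--1],\qquad \si(j)=b_++b_--j,\\
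y_jy_{\si(j)}=-\la\mu,\qquad
x_i=\begin{cases}\la+\mu,&i\in[1,b_-],\\ \la,&i\in(b_-,b_+),\\
0,&i\in[b_+,n].\end{cases}
\end{gather*}
\item {\em Type 2.} The sets $Y$ and $\si(Y)$ are disjoint and, for some
$b\in[b_-,b_+)$ and $\la\in\C$,
$$
x_i=\begin{cases}\la,&i\in[1,b],\\ 0,&i\in(b,n].\end{cases}
$$
\end{itemize}
\end{thm}

\begin{remark}\label{types}
We record what these definitions say about the matrix $A$.

A matrix of Type 1 vanishes outside its upper left block of size
$m=b_-+b_+-1$, which we call its {\em core}. The core is the direct sum of the
scalar $\la$ on $(b_-,b_+)$ and the blocks
$\left(\begin{smallmatrix}\la+\mu&y_{\si(j)}\\ y_j&0\end{smallmatrix}\right)$
on the nested pairs $\{j,m+1-j\}$, $j\leq b_-$. So it is invertible and
non-scalar, with minimal polynomial $(t-\la)(t-\mu)$.

For Type 2, the condition on $b$ means that $b\in[0,n]$ and
\begin{equation}\label{sep}
\min\{j,\si(j)\}\leq b<\max\{j,\si(j)\}\quad\text{for all }j\in Y.
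\end{equation}
The pairs $\{j,\si(j)\}$ are disjoint. Thus $A$ is a direct sum of scalars
$\la$ and $0$ and of triangular $2\times2$ blocks with diagonal $(\la,0)$. In
particular, $A^2=\la A$.

Both types are stable under transposition, which replaces $(Y,\si)$ with
$(\si(Y),\si^{-1})$. So is equation (\ref{re}), because $S^t=S$.
\end{remark}

\section{Proof of the classification theorem}
For $n=1$, every matrix solves (\ref{re}) and is of Type 2. Let $n\geq2$, let
$V'$ be the span of $e_2,\ldots,e_n$, and write
$$
A=\begin{pmatrix}a&u\\ v&B\end{pmatrix},\qquad
a\in\C,\quad v\in V',\quad u\in(V')^*,\quad B\in\End(V').
$$
The rows and columns of $B$ keep their numbers $2,\ldots,n$. The restriction
$S'$ of $S$ to $V'\tp V'$ is the braid matrix (\ref{S}) in dimension $n-1$.
Define $v_2\colon V'\to V'\tp V'$ and $u_2\colon V'\tp V'\to V'$ by
$v_2\xi=\xi\tp v$ and $u_2(\xi\tp\eta)=(u\eta)\,\xi$.

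\begin{lemma}\label{blocks}
The matrix $A$ solves (\ref{re}) if and only if $B$ is an RE matrix,
\begin{gather}
\om(B^2-aB)=u_2S'v_2-q\,vu,\label{quad}\\
Bv=0,\qquad S'(v\tp v)=q\,v\tp v,\qquad S'B_2S'v_2=v_2B,\label{col}
\end{gather}
and (\ref{col}) also holds with $(B^t,u^t)$ in place of $(B,v)$.
\end{lemma}

\begin{proof}
Decompose $V\tp V$ into $\C e_1\tp e_1$, $e_1\tp V'$, $V'\tp e_1$, and
$V'\tp V'$, and identify the two middle summands with $V'$. Then
$$
S=\begin{pmatrix}q&0&0&0\\0&\om&1&0\\0&1&0&0\\0&0&0&S'\end{pmatrix},\qquad
A_2=\begin{pmatrix}a&u&0&0\\ v&B&0&0\\0&0&a&u_2\\0&0&v_2&B_2\end{pmatrix}.
$$
Equation (\ref{re}) says that $S$ commutes with
$$
W=A_2SA_2=\begin{pmatrix}
qa^2+\om\,uv&qau+\om\,uB&au&uu_2\\
qav+\om Bv&q\,vu+\om B^2&aB&Bu_2\\
av&aB&u_2S'v_2&u_2S'B_2\\
v\tp v&v_2B&B_2S'v_2&B_2S'B_2
\end{pmatrix}.
$$
Compare the blocks of $SW$ and $WS$. The first three diagonal blocks always
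agree, because $W_{23}=W_{32}$, and the fourth gives the RE for $B$. The blocks
$(3,2)$, $(3,1)$, $(4,1)$, $(4,3)$ give
$$
W_{22}=\om W_{32}+W_{33},\quad W_{21}=qW_{31},\quad
S'W_{41}=qW_{41},\quad S'W_{43}=W_{42},
$$
which are (\ref{quad}) and (\ref{col}). The blocks $(2,1)$ and $(4,2)$ give
$$
\om W_{21}+W_{31}=qW_{21},\qquad S'W_{42}=\om W_{42}+W_{43}.
$$
These follow from the equations for $(3,1)$ and $(4,3)$, since $q^2=\om q+1$
and $(S')^2=\om S'+1$. Finally, replacing $A$ with $A^t$ turns $SW-WS$ into
$-(SW-WS)^t$. So the blocks above the diagonal give (\ref{quad}) and
(\ref{col}) for $A^t$, and the former is just the transpose of (\ref{quad}).
\end{proof}

These conditions can be solved with no knowledge of $B$.

\begin{lemma}[Bordering]\label{border}
The matrix $A$ solves (\ref{re}) if and only if $B$ is an RE matrix,
\begin{equation}\label{uv}
v=ye_m,\qquad u=ze_m^t\qquad\text{for some }m\in[2,n]\text{ and }y,z\in\C,
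\end{equation}
and the following conditions hold:
\begin{enumerate}
\item[(a)] if $y\neq0$, then column $m$ and rows $m,\ldots,n$ of $B$ vanish;
\item[(b)] if $z\neq0$, then row $m$ and columns $m,\ldots,n$ of $B$ vanish;
\item[(c)] $B^2-aB=yz\sum_{1<i<m}e_{ii}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\sum c_ie_i$. For $i>k$, the coefficient of $e_i\tp e_k$ in the second
equation of (\ref{col}) gives $c_ic_k=qc_ic_k$. Hence that equation holds
exactly when $v$ is of the form $ye_m$. If $y=0$, all of (\ref{col}) is
trivial. If $y\neq0$, the first equation reads $Be_m=0$. Granted this, $B_2$
kills $D(\xi\tp e_m)\in V'\tp e_m$ for every $\xi\in V'$, and therefore
$$
S'B_2S'(\xi\tp e_m)=S'(e_m\tp B\xi)=B\xi\tp e_m+D(e_m\tp B\xi).
$$
So the third equation says that $D(e_m\tp B\xi)=0$ for all $\xi$. As
$d_{mk}\neq0$ precisely for $k\geq m$, this means that rows $m,\ldots,n$ of $B$
vanish. Thus (\ref{col}) is equivalent to $v=ye_m$ together with (a). Its
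transposed version is equivalent to $u=ze_p^t$, for some $p$, together with (b)
for $p$ in place of $m$.

Now $S'v_2e_i=v\tp e_i+d_{im}\,e_i\tp v$, so (\ref{quad}) becomes
$$
\om(B^2-aB)=yz\Bigl((1-q)e_{mp}+\delta_{mp}\sum_{i>1}d_{im}e_{ii}\Bigr).
$$
If $yz=0$, one of $m,p$ is arbitrary, and we take $p=m$. If $yz\neq0$, row $m$
of the left-hand side vanishes by (a), which forces $p=m$. With $p=m$ the terms
in $e_{mm}$ cancel, and division by $\om$ gives (c).
\end{proof}

Assume the theorem in dimension $n-1$. Then $B$ is an RE matrix if and only if
it is of Type 1 or 2, with all indices shifted by one. Every solution of
(\ref{re}) satisfies (\ref{uv}). So does every matrix of Type 1, with
$yz\neq0$, and every matrix of Type 2, with $yz=0$. It is therefore enough to
prove the next two lemmas.

\begin{lemma}\label{one}
Let $A$ satisfy (\ref{uv}) with $yz\neq0$. Then $A$ solves (\ref{re}) if and
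only if it is of Type 1.
\end{lemma}

\begin{proof}
Put $f(t)=t^2-at-yz$. Conditions (a)--(c) say that $B=C\oplus0$, where the
block $C$ occupies the possibly empty interval $(1,m)$ and $f(C)=0$.

Let $A$ be a solution. Then $C$ is invertible, as $f(0)\neq0$. If $B$ is of
Type 2, then $C^2$ is proportional to $C$, so $C$ is scalar. Hence $C=\la$ for
a root $\la$ of $f$, and $A$ is of Type 1 with $b_-=1$, $b_+=m$, and $\mu$ the
other root. If $B$ is of Type 1, then $C$ is its core, so $f$ is the minimal
polynomial $(t-\la)(t-\mu)$ of $C$. Thus $a=\la+\mu$ and $yz=-\la\mu$, and $A$
is of Type 1, with the pair $\{1,m\}$ added around the nested pairs of $C$.

Conversely, let $A$ be of Type 1, so that $f=(t-\la)(t-\mu)$. Removing the
outer pair $\{1,m\}$ from the core leaves a block $C$ which is either the
scalar $\la$ or a smaller core with the same $\la,\mu$. Then $f(C)=0$ and
$B=C\oplus0$ is of Type 2 or 1. By Lemma \ref{border}, $A$ is a solution.
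\end{proof}

\begin{lemma}\label{two}
Let $A$ satisfy (\ref{uv}) with $yz=0$. Then $A$ solves (\ref{re}) if and only
if it is of Type 2.
\end{lemma}

\begin{proof}
Transposing if necessary, we assume $z=0$. Then (b) is void and (c) reads
$B^2=aB$.

Let $A$ be a solution. No invertible non-scalar matrix satisfies $C^2=aC$, so
$B$ is not of Type 1. Hence it is of Type 2, with data $(Y,\si,b,\la)$, where
$b\geq1$ because of the shift. We have $\la B=B^2=aB$, so we may take $\la=a$;
for $B=0$ this is done by choosing $b=1$. If $y=0$, the same data present $A$
as a matrix of Type 2. If $y\neq0$, condition (a) says that
\begin{equation}\label{ext}
m\notin Y,\qquad \si(j)<m\ \text{ for }j\in Y\cap[2,n],\qquad
x_i=0\ \text{ for }i\geq m.
\end{equation}
So replacing $b$ with $\min\{b,m-1\}$ preserves both the diagonal of $B$ and
(\ref{sep}), and we may assume $1\leq b<m$. Add $1$ to $Y$ and set $\si(1)=m$,
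$y_1=y$. By (\ref{ext}), the extended map is strictly decreasing and its image
is disjoint from its domain. It also satisfies (\ref{sep}), so $A$ is of
Type 2.

Conversely, let $A\neq0$ be of Type 2; the zero matrix is clearly a solution.
Then $b\geq1$ and $a=\la$. The corner $B$ is of Type 2 with the same $\la$,
whence $B^2=aB$. If $y\neq0$, then $m=\si(1)$. This index lies outside $Y$,
exceeds all other values of $\si$, and exceeds $b$. So (\ref{ext}) holds, and
with it (a). By Lemma \ref{border}, $A$ is a solution.
\end{proof}

This completes the induction and proves Theorem \ref{main}.

\section{Structure of solutions}
By Lemma \ref{border}, every RE matrix is built from its lower right entry by
$n-1$ borderings. Here is one example of each type.
\begin{enumerate}
\item The matrix $A^{2,2}$ of \cite{M}, found in \cite{KSS}, grows from the zero
$2\times2$ matrix by two steps as in Lemma \ref{one}, with
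$y_2y_3=y_1y_4=-\la\mu$:
$$
\begin{pmatrix}0&0\\0&0\end{pmatrix}\to
\begin{pmatrix}\la+\mu&y_3&0\\ y_2&0&0\\0&0&0\end{pmatrix}\to
\begin{pmatrix}\la+\mu&0&0&y_4\\0&\la+\mu&y_3&0\\0&y_2&0&0\\ y_1&0&0&0\end{pmatrix}.
$$
The intermediate matrices are degenerate, although the last one is not. This is
why the induction has to run over all solutions at once.
\item Two steps as in Lemma \ref{two} give the solution with $\si(1)=3$,
$\si(4)=2$, and $b=2$, whose pairs are not nested:
$$
\begin{pmatrix}0&0\\0&0\end{pmatrix}\to
\begin{pmatrix}\la&0&y_4\\0&0&0\\0&0&0\end{pmatrix}\to
\begin{pmatrix}\la&0&0&0\\0&\la&0&y_4\\ y_1&0&0&0\\0&0&0&0\end{pmatrix}.
$$
\end{enumerate}

\begin{remark}
The parameter $q$ is absent from (\ref{uv}) and (a)--(c), which explains why
the list does not depend on it. The proof covers all roots of unity other than
$\pm1$. These two values must be excluded: for $q=\pm1$ every diagonal matrix
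satisfies $SA_2S=A\tp1$ and hence solves (\ref{re}).
\end{remark}

\end{document}
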